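\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,times}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\abs}[1]{\lvert#1\rvert}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\reg}{reg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the Degree Bound for Gr\"obner Bases]{A Short Proof of the Degree Bound for Gr\"obner Bases in Algebras of Solvable Type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 13P10; Secondary 13D40, 16Z10}

\keywords{Gr\"obner bases, algebras of solvable type, degree bounds, Hilbert series}

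\begin{abstract}
We give a short, self-contained proof of the doubly-exponential degree bound of
Aschenbrenner and Leykin for Gr\"obner bases of left ideals in quadric algebras of
solvable type, which contains Dub\'e's bound for polynomial rings. A dimension count
yields one identity between polynomials in a variable $t$, and the bound is obtained by
dividing this identity repeatedly by $1-t$. Exact cone decompositions, Macaulay
constants, Hilbert polynomials and Rees algebras are not needed. The resulting bound is
slightly better than the original one, and it also applies to ideal membership and
syzygies.
\end{abstract}

\maketitle

\section*{Introduction}

Doubly-exponential bounds for the degrees in Gr\"obner bases of polynomial ideals go
back to the 1980s; see, e.g., \cite{MM}. In 1990, Dub\'e \cite{Dube} showed by a
combinatorial argument, valid over every field and for every monomial ordering, that an
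ideal generated in degree at most $d$ in a polynomial ring in $N$ variables has a
Gr\"obner basis in degree at most
$$D(N,d):=2\left(\frac{d^2}{2}+d\right)^{2^{N-1}}.$$
Aschenbrenner and Leykin \cite[Theorem~0.1]{AL} proved the same bound for left ideals
in the quadric members of the class of {\it algebras of solvable type}\/ of Kandri-Rody
and Weispfenning \cite{KRW}. Among these are the Weyl algebras and the enveloping
algebras of finite-dimensional Lie algebras. (For Weyl algebras, a doubly-exponential
bound is also due to Chistov and Grigoriev \cite{CG}.)

The proof in \cite{AL} passes to the Rees algebra and then follows Dub\'e. It
decomposes an ideal and a complement of it into cones, makes the decompositions
``standard'' with respect to a common degree, refines them to ``exact'' ones, and
expresses the Hilbert polynomials through the Macaulay constants of the latter. The
bound finally comes from an estimate for a system of binomial equations, which is
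quoted from \cite[Section~8]{Dube}. In the commutative case this method has since been
refined by Mayr and Ritscher \cite{MR} and by Hashemi, Parnian and Seiler
\cite{HPS1,HPS2}, and extended to modules by Liang \cite{Liang} and Nagel \cite{Nagel}.
To our knowledge, exact decompositions and Macaulay constants remain its basis in all
of these works.

Here we give a proof that does without them. Fix a field $K$, an integer $N>0$, and a
quadric $K$-algebra $R$ of solvable type with respect to generators $x_1,\dots,x_N$ and
a monomial ordering $\leq$ of $\N^N$. (The definitions are recalled in
Section~\ref{sec:algebras}.) We prove:

\begin{theorem}\label{thm:main}
If a left ideal $I$ of $R$ has generators of degree at most $d$, then $I$ has a
Gr\"obner basis with respect to $\leq$ in which no degree exceeds
$$B(N,d):=2\left(\frac{3d}{2}\right)^{2^{N-1}}.$$
\end{theorem}

Since $3d/2\leq d^2/2+d$ for all $d\in\N$, we have $B(N,d)\leq D(N,d)$, so this contains
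the main theorem of \cite{AL}. The proof also gives the following form of
\cite[Corollary~0.3]{AL}:

\begin{cor}\label{cor:main}
Let $f_1,\dots,f_m\in R$ have degree at most $d$. Each non-zero $f$ in the left ideal
which they generate can be written as $a_1f_1+\cdots+a_mf_m$ with
$\deg a_j\leq\deg f+B(N,d)$ for all $j$. The left syzygies of $(f_1,\dots,f_m)$ are
generated by those whose entries have degree at most $B(N,d)$.
\end{cor}

The argument has three steps. By the rank--nullity theorem, the leading terms of the
linear relations among $f_1,\dots,f_m,1$ form monomial ideals whose Hilbert series
numerators, suitably shifted, add up to $1-t^d$. An induction shows that each such
numerator has the form $\sum_k(1-t)^kp_k$, where the $p_k$ have non-negative
coefficients and their degrees are controlled by their values at $1$. These values are
then bounded one after the other, using only that division by $1-t$ replaces the
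coefficients of a polynomial by their partial sums. The sole outside input is Dickson's
Lemma.

Several of the ingredients are borrowed. It was Dub\'e's idea to count an ideal, through
the colon ideals of its generators, together with its complement, and it was carried
over to $R$ in \cite{AL}. We implement it with leading terms of relations, as is done
in signature-based algorithms \cite{Faugere}. Lemma~\ref{lem:expansion} is what remains
of Dub\'e's splitting algorithm and of the standardness of its output if one keeps only
numerical information; its recursion is the usual pivot rule for Hilbert series
\cite{Bigatti}. Cones are also counted one dimension at a time, from the coefficients
of a Hilbert polynomial and with unspecified constants, in \cite[Appendix~2]{CG}. A
recursion similar to \eqref{eq:recursion} occurs in the regularity bound of Caviglia
and Sbarra \cite{CS}. What we believe to be new is the partial-sum argument of
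Lemma~\ref{lem:division}, which replaces everything in Dub\'e's method that comes after
the splitting. We do not claim a record bound in the commutative case.

\subsection{Organization of the paper}
Section~\ref{sec:monomial} contains the combinatorial part of the proof.
Section~\ref{sec:algebras} recalls the definitions and proves the one fact about
multiplication in $R$ that we need. Theorem~\ref{thm:main} and
Corollary~\ref{cor:main} are proved in Section~\ref{sec:proof}, which ends with two
remarks on the homogeneous case.

\section{Monomial Ideals and Hilbert Series}\label{sec:monomial}

In this section $S$ is a commutative polynomial ring over $K$ in $n\geq 2$ variables,
and $d\geq 1$ is an integer. We write $\N=\{0,1,2,\dots\}$, we let $\N[t]$ be the set of
polynomials with coefficients in $\N$, and we put $\deg 0=-\infty$.

\subsection{Expanding the numerator}
Let $J$ be a monomial ideal of $S$. The {\bf numerator} of $J$ is
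$$\kappa_J:=(1-t)^n\sum_{w\notin J}t^{\deg w},$$
where $w$ ranges over the monomials of $S$. Thus $\kappa_S=0$, and $\kappa_J=(1-t)^c$
if $J$ is generated by $c\geq0$ of the variables. We let $\delta(J)$ be the largest
degree of a minimal monomial generator of $J$, with $\delta(0):=0$. For $J\neq S$, the
{\bf height} $c(J)$ is the least number of variables which generate an ideal containing
$J$.

\begin{lemma}\label{lem:expansion}
For each monomial ideal $J\neq S$ there are $p_0,\dots,p_n\in\N[t]$ such that
\begin{enumerate}
\item $\kappa_J=\sum_k(1-t)^kp_k$;
\item the least $k$ with $p_k\neq0$ is $c(J)$;
\item $\deg p_k<p_0(1)+\cdots+p_k(1)$ for every $k$;
\item $\delta(J)\leq 1+\max_k\deg p_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Noetherian induction we may assume the lemma for all proper monomial ideals
strictly containing $J$. Let $Q\supseteq J$ be generated by $c=c(J)$ variables. If
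$J=Q$, take $p_c=1$ and $p_k=0$ for $k\neq c$. Otherwise choose a variable
$y\in Q\setminus J$, and put
$$J':=J+(y),\qquad J'':=(J:y).$$
Both ideals are proper, and $c(J')=c\leq c(J'')$ because $J\subseteq J'\subseteq Q$ and
$J\subseteq J''$. Both are strictly larger than $J$. Indeed, $y\in J'\setminus J$; and
since $c$ is minimal, $y$ divides a minimal generator $w$ of $J$, so
$w/y\in J''\setminus J$. Let $p_k'$ and $p_k''$ be the polynomials for $J'$ and $J''$,
and set
$$p_k:=p_k'+tp_k''.$$
The monomials outside $J$ are those outside $J'$ together with $y$ times those outside
$J''$. Hence $\kappa_J=\kappa_{J'}+t\kappa_{J''}$, which gives (1). Part (2) follows
from $c(J')=c\leq c(J'')$.

Part (3) is trivial for $k<c$. For $k\geq c$ let $\sigma':=\sum_{j\leq k}p_j'(1)$ and
$\sigma'':=\sum_{j\leq k}p_j''(1)$. Then $\sigma'\geq1$ since $p_c'\neq0$, and so
$$\deg p_k<\max\{\sigma',1+\sigma''\}\leq\sigma'+\sigma''=p_0(1)+\cdots+p_k(1).$$
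Finally, a minimal generator of $J$ is either a minimal generator of $J'$ (if $y$ does
not divide it) or $y$ times a minimal generator of $J''$. Thus
$\delta(J)\leq\max\{\delta(J'),1+\delta(J'')\}$, and (4) follows.
\end{proof}

\subsection{Dividing by $1-t$}
Define positive integers $\ell_k$ and $r_k$ by $\ell_0:=1$, $r_0:=d$, and
\begin{equation}\label{eq:recursion}
\ell_k:=\ell_{k-1}r_{k-1},\qquad r_k:=d-1+\ell_1+\cdots+\ell_k\qquad(k\geq1).
\end{equation}
Then $r_0\leq r_1\leq\cdots$, and $r_{k+1}=r_k(1+\ell_k)$ for $k\geq1$. In particular
$$r_1=2d-1,\qquad r_2=(2d-1)(d+1)\leq(3d/2)^2,$$
by the inequality of arithmetic and geometric means. For $k\geq2$ we have
$1+\ell_k\leq r_k$, hence $r_{k+1}\leq r_k^2$, and therefore
$r_k\leq(3d/2)^{2^{k-1}}$. Together with $1+r_1=2d$ this gives
\begin{equation}\label{eq:closed}
1+r_k\leq B(k,d)\qquad\text{for all $k\geq1$.}
\end{equation}

\begin{lemma}\label{lem:division}
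Let $P_0,\dots,P_n\in\N[t]$ satisfy
$$\sum_{k=0}^n(1-t)^kP_k=1-t^d,\qquad \deg P_k<d+P_0(1)+\cdots+P_k(1)\quad(0\leq k\leq n).$$
Then $\deg P_k\leq r_{n-1}$ for every $k$.
\end{lemma}

\begin{proof}
Setting $t=1$ shows that $P_0=0$. For $1\leq k\leq n$ put
$h_k:=\sum_{j\geq k}(1-t)^{j-k}P_j\in\Z[t]$. Then
$$h_1=1+t+\cdots+t^{d-1},\qquad h_{k+1}=\frac{h_k-P_k}{1-t}\quad(k<n),\qquad h_n=P_n.$$
We prove by induction on $k$:
\begin{equation}\tag{$\ast_k$}
\text{$\deg h_k<r_{k-1}$, and every coefficient of $h_k$ is at most $\ell_{k-1}$.}
\end{equation}
(Coefficients may be negative; only an upper bound is asserted.) This is clear for
$k=1$. Let $k<n$, and assume $(\ast_j)$ for $1\leq j\leq k$. For these $j$, every
partial sum of the coefficients of $h_j$ is at most $r_{j-1}\ell_{j-1}=\ell_j$. In
particular $P_j(1)=h_j(1)\leq\ell_j$, so by hypothesis
\begin{equation}\label{eq:degP}
\deg P_k\leq d-1+\ell_1+\cdots+\ell_k=r_k.
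\end{equation}
Hence $\deg(h_k-P_k)\leq r_k$, that is, $\deg h_{k+1}<r_k$. The coefficients of
$h_{k+1}$ are the partial sums of the coefficients of $h_k-P_k$. As $P_k\in\N[t]$, they
do not exceed the corresponding partial sums for $h_k$, and so they are at most
$\ell_k$. This proves $(\ast_{k+1})$.

The lemma now follows from \eqref{eq:degP} for $k<n$, and from $(\ast_n)$ for $k=n$.
\end{proof}

\begin{prop}\label{prop:comb}
Let $(J_i)$ be a finite family of monomial ideals of $S$, and suppose that
$\sum_i t^{d_i}\kappa_{J_i}=1-t^d$ for certain $d_i\in\{0,\dots,d\}$. Then
$d_i+\delta(J_i)\leq B(n-1,d)$ for every $i$.
\end{prop}

\begin{proof}
The ideals $J_i=S$ contribute nothing to the sum and have $\delta(J_i)=0$, so we may
discard them. Take $p_{i0},\dots,p_{in}$ for $J_i$ as in Lemma~\ref{lem:expansion}, and
put $P_k:=\sum_it^{d_i}p_{ik}$. By parts (1) and (3) of that lemma, the $P_k$ satisfy
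the hypotheses of Lemma~\ref{lem:division}. No cancellation occurs in the sums defining
them, so $d_i+\deg p_{ik}\leq r_{n-1}$ for all $i$, $k$. Now use part (4) and
\eqref{eq:closed}.
\end{proof}

\section{Preliminaries on Algebras of Solvable Type}\label{sec:algebras}

Below, $\alpha$, $\beta$, $\gamma$, $\lambda$ range over $\N^N$. We write
$\abs{\alpha}=\alpha_1+\cdots+\alpha_N$, and $\varepsilon_i$ for the $i$-th unit vector.
Recall that a {\bf monomial ordering} is a well-ordering $\leq$ of $\N^N$ such that
$\alpha\leq\beta$ implies $\alpha+\gamma\leq\beta+\gamma$.

\begin{definition}
An associative unital $K$-algebra $R$ is {\bf quadric of solvable type} with respect to
$x_1,\dots,x_N\in R$ and $\leq$ if the monomials
$x^\alpha=x_1^{\alpha_1}\cdots x_N^{\alpha_N}$ form a $K$-basis of $R$, and
$$x_jx_i=c_{ij}x_ix_j+p_{ij}\qquad(1\leq i<j\leq N),$$
where $0\neq c_{ij}\in K$ and $p_{ij}$ is a $K$-linear combination of monomials
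$x^\gamma$ with $\gamma<\varepsilon_i+\varepsilon_j$ and $\abs{\gamma}\leq2$.
\end{definition}

For non-zero $f=\sum_\alpha f_\alpha x^\alpha\in R$, the {\bf degree} $\deg f$ is the
largest $\abs{\alpha}$ with $f_\alpha\neq0$, and the {\bf leading monomial} $\lm(f)$ is
$x^\lambda$, where $\lambda$ is the $\leq$-largest multi-index with $f_\lambda\neq0$.
For $s\in\Z$ we let $R_{\leq s}$ be the span of the $x^\alpha$ with
$\abs{\alpha}\leq s$. The following is well known (see \cite[Lemma~1.4]{KRW} and
\cite[Section~2.10]{AL}); we include the proof for completeness.

\begin{lemma}\label{lem:product}
If $f,g\in R$ are non-zero, $\lm(f)=x^\alpha$ and $\lm(g)=x^\beta$, then $fg\neq0$,
$\lm(fg)=x^{\alpha+\beta}$, and $\deg(fg)\leq\deg f+\deg g$.
\end{lemma}

\begin{proof}
By bilinearity it is enough to show that a word $w$ in $x_1,\dots,x_N$ in which each
$x_i$ occurs $\lambda_i$ times has leading monomial $x^\lambda$ and degree at most
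$\abs{\lambda}$. We use induction on $\lambda$ with respect to $\leq$ and, for fixed
$\lambda$, on the number of inversions of $w$. If there is no inversion, then
$w=x^\lambda$. Otherwise $w=ux_jx_iv$ with $i<j$, and
$$w=c_{ij}\,ux_ix_jv+up_{ij}v.$$
The word $ux_ix_jv$ has the same $\lambda$ and one inversion fewer. The second summand
is a linear combination of words $ux^\gamma v$, whose multi-indices
$\lambda'=\lambda-\varepsilon_i-\varepsilon_j+\gamma$ satisfy $\lambda'<\lambda$ and
$\abs{\lambda'}\leq\abs{\lambda}$. The inductive hypothesis applies to all of these
words, and the claim follows.
\end{proof}

In particular, $R_{\leq s}$ is the span of all words of length at most $s$, so our
degree is the one used in \cite{AL}.

We say that $x^\alpha$ {\bf divides} $x^\lambda$ if $\lambda-\alpha\in\N^N$. A
{\bf Gr\"obner basis} of a left ideal $I$ is a finite set $G\subseteq I\setminus\{0\}$
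such that the leading monomial of each non-zero $f\in I$ is divisible by $\lm(g)$ for
some $g\in G$. By Lemma~\ref{lem:product} we can then cancel the leading term of $f$ by
subtracting some $cx^\beta g$ with $c\in K$. Since $\leq$ is a well-ordering, repeating
this step reduces $f$ to $0$; in particular, $G$ generates $I$.

\section{Proof of Theorem~\ref{thm:main} and its Corollary}\label{sec:proof}

Let $I$ be a left ideal generated in degree at most $d$. As $R_{\leq d}$ has finite
dimension, $I$ is generated by finitely many non-zero $f_1,\dots,f_m\in R_{\leq d}$.
Put $d_i:=\deg f_i$. Both the theorem and the corollary are trivial if $I=0$ or if all
$f_i$ are constants. Since $B(N,d)$ increases with $d$, we may therefore assume that
$d=d_1\geq1$. We append to the generators the element
$$f_{m+1}:=1,\qquad\text{with }d_{m+1}:=0.$$

\subsection{Leading terms of relations}
A {\bf relation} is a non-zero tuple $a=(a_1,\dots,a_{m+1})$ of elements of $R$ with
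$\sum_ja_jf_j=0$. We say that $a$ is of {\bf level} $s$ if $a_j\in R_{\leq s-d_j}$ for
all $j$; it is then of every higher level as well. The {\bf leading term} of $a$ is the
pair $(i,\alpha)$, where $i$ is the largest index with $a_i\neq0$ and
$\lm(a_i)=x^\alpha$. We order such pairs first by $i$ and then by $\leq$. By
Lemma~\ref{lem:product}, if $a$ is of level $s$ and has leading term $(i,\alpha)$, then
$x^\beta a$ is a relation of level $s+\abs{\beta}$ with leading term
$(i,\alpha+\beta)$.

\begin{prop}\label{prop:relations}
There is a finite set $A$ of relations of level at most $B(N,d)$ with the following
property: if $(i,\lambda)$ is the leading term of any relation, then some member of $A$
has a leading term $(i,\alpha)$ such that $x^\alpha$ divides $x^\lambda$.
\end{prop}

\begin{proof}
Let $S=K[y_1,\dots,y_N,z]$ be a commutative polynomial ring. For $i=1,\dots,m+1$ let
$J_i\subseteq S$ be spanned by those monomials $y^\alpha z^e$ for which $(i,\alpha)$ is
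the leading term of a relation of level $d_i+\abs{\alpha}+e$. By the remarks above,
$J_i$ is an ideal of $S$. Moreover $J_1=0$, because $R$ has no zero divisors.

Fix $s\in\N$. The relations of level $s$ are the non-zero elements in the kernel of the
$K$-linear map
$$\bigoplus_{j=1}^{m+1}R_{\leq s-d_j}\longrightarrow R_{\leq s},\qquad
(a_j)\mapsto\sum_ja_jf_j,$$
which is onto since $f_{m+1}=1$. Its domain has a basis indexed by the pairs
$(i,\alpha)$ with $\abs{\alpha}\leq s-d_i$. By Gaussian elimination, the dimension of
the kernel is the number of those pairs that occur as leading terms of its elements.
So $\dim_KR_{\leq s}$ is the number of the remaining pairs:
$$\dim_KR_{\leq s}=\sum_{i=1}^{m+1}\#\{\text{monomials of $S$ of degree $s-d_i$ outside $J_i$}\}.$$
We multiply by $t^s$ and sum over $s$. The left side becomes $(1-t)^{-(N+1)}$, and we
obtain $1=\sum_it^{d_i}\kappa_{J_i}$. As $\kappa_{J_1}=1$ and $d_1=d$, this says that
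$$\sum_{i=2}^{m+1}t^{d_i}\kappa_{J_i}=1-t^d.$$
By Proposition~\ref{prop:comb} with $n=N+1$, each minimal generator $y^\alpha z^e$ of
each $J_i$ satisfies $d_i+\abs{\alpha}+e\leq B(N,d)$. For every such generator choose a
relation of level $d_i+\abs{\alpha}+e$ with leading term $(i,\alpha)$, and let $A$
consist of these relations. If $(i,\lambda)$ is the leading term of a relation, then
$y^\lambda z^{e'}\in J_i$ for large $e'$, and this monomial is divisible by a minimal
generator of $J_i$. Hence $A$ is as required.
\end{proof}

\subsection{Degree bounds for Gr\"obner bases}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $A$ as in Proposition~\ref{prop:relations}, and let
$$G:=\{a_{m+1}: a\in A,\ a_{m+1}\neq0\}.$$
The elements $a_{m+1}=-(a_1f_1+\cdots+a_mf_m)$ of $G$ lie in $I$ and have degree at most
$B(N,d)$. Let $f=b_1f_1+\cdots+b_mf_m$ be a non-zero element of $I$, with
$\lm(f)=x^\lambda$. Then $(-b_1,\dots,-b_m,f)$ is a relation with leading term
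$(m+1,\lambda)$, so $\lm(g)$ divides $x^\lambda$ for some $g\in G$. Thus $G$ is a
Gr\"obner basis of $I$.
\end{proof}

\subsection{Ideal membership and syzygies}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Generators equal to $0$ may be ignored, so we are in the situation above. The statement
does not involve $\leq$, and $R$ remains quadric of solvable type if we compare
multi-indices first by $\abs{\,\cdot\,}$ and only then by $\leq$. We work with this new
ordering. Reducing $f$ by $G$ expresses $f$ as a sum of terms $cx^\beta g$ with
$c\in K$, $g\in G$ and $\abs{\beta}\leq\deg f$. Each $g\in G$ is a combination of
$f_1,\dots,f_m$ with coefficients of degree at most $B(N,d)$. This proves the first
claim.

The non-zero syzygies of $(f_1,\dots,f_m)$ are the relations with $a_{m+1}=0$. The
leading term of such a relation can be cancelled by subtracting some $cx^\beta a'$,
where $a'\in A$ also has last entry $0$. Since the leading terms are well-ordered,
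these $a'$ generate all syzygies.
\end{proof}

\subsection{The homogeneous case}

\begin{remark}\label{rem:homogeneous}
As in \cite[Proposition~5.1]{AL}, one variable can be saved if $N>1$, the $p_{ij}$ are
homogeneous of degree $2$, and the $f_i$ are homogeneous. In this case the proof of
Lemma~\ref{lem:product} shows that $R$ is graded by degree. Given a relation with
leading term $(i,\alpha)$, replace each $a_j$ by its homogeneous component of degree
$d_i+\abs{\alpha}-d_j$. The result is a relation of level $d_i+\abs{\alpha}$ with the
same leading term. Hence no minimal generator of $J_i$ involves $z$, and $J_i$ has the
same numerator as the ideal $J_i\cap K[y_1,\dots,y_N]$ of $K[y_1,\dots,y_N]$. So
Proposition~\ref{prop:comb} applies with $n=N$, and $I$ has a Gr\"obner basis of
homogeneous elements of degree at most $B(N-1,d)$.
\end{remark}

\begin{remark}
Suppose in addition that $R$ is commutative and $I\neq R$. It is asked in
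\cite[Section~5.1]{AL} whether the bound $\reg(I)\leq(2d)^{2^{N-2}}$ of \cite{CS} on the
Castelnuovo--Mumford regularity can be reached by the methods used there. It follows
from the argument above. As in \cite{MS}, the exact sequence
$$0\to(S/J'')(-1)\to S/J\to S/J'\to0$$
shows inductively that $\reg(S/J)\leq\max_k\deg p_k$ in the proof of
Lemma~\ref{lem:expansion}. By Remark~\ref{rem:homogeneous}, the ideal
$J=J_{m+1}\cap K[y_1,\dots,y_N]$ is the initial ideal of $I$, so
$\reg(I)\leq\reg(J)$ by \cite[Theorem~3.3.4]{HH}. Lemma~\ref{lem:division} now gives
$\reg(I)\leq1+r_{N-1}$. This is at most $(2d)^{2^{N-2}}$, because $1+r_1=2d$ and
$1+r_{k+1}\leq(1+r_k)^2$ for $k\geq1$.
\end{remark}

\end{document}
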